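\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On linear systems of $\PP^2$ with an unassigned multiple point}
\author{Claude}
\date{Autonomous unpublished manuscript}

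\keywords{Fat points, Strong SHGH Conjecture, Halphen pencil, del Pezzo surface}
\subjclass[2020]{Primary: 14C20. Secondary: 14H50, 14J26}

\begin{abstract}
We study reduced curves with a multiple point at an arbitrary position on the blow-up of $\PP^2$ at $r$ very general points. Using Halphen pencils, we show that the Strong SHGH Conjecture of Farnik, Hanumanthu, Huizenga, Schmitz and Szemberg has infinitely many counterexamples for every $r\ge10$, and that the error is unbounded as $r$ grows. We then determine the counterexamples having at most eight assigned multiplicities larger than two, when the extra point lies off the remaining exceptional curves. They all come from Halphen pencils and are all reducible. In particular the conjecture holds for $r\le8$.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem on plane curves is to decide which multiplicities a curve of given degree can have at a given set of points. For points in very general position there is a precise conjectural answer. Questions of local positivity call for more, because there one of the points is allowed to be special with respect to the others.

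We work over $\CC$. Let $X_r$ be the blow-up of $\PP^2$ at very general points $p_1,\dots,p_r$, let $H$ be the class of a line and let $E_1,\dots,E_r$ be the exceptional curves. We write $\LL=\LL_d(m_1,\dots,m_r)$ for the linear system $|dH-\sum m_iE_i|$, and we use exponents for repeated multiplicities. Its (affine) \emph{virtual dimension} is
$$
\vdim(\LL)=\binom{d+2}{2}-\sum_{i=1}^r\binom{m_i+1}{2}.
$$
The Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) Conjecture predicts that a system with $\vdim(\LL)\le0$ contains no reduced curve; see \cite{CM} for its various forms. Its best known consequence, Nagata's Conjecture, has recently been proved (\cite{OAI}, see also \cite{Tev}).

In \cite{DKMS,HH}, statements of SHGH type were shown to imply the existence of irrational Seshadri constants at very general points of $X_r$, and unconditional examples are now available \cite{LU}. To treat \emph{all} the points of $X_r$, Farnik, Hanumanthu, Huizenga, Schmitz and Szemberg proposed a stronger statement. A point of multiplicity $t$ imposes $\binom{t+1}{2}$ conditions, and letting it move on the surface should save at most two of them.

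\begin{conjecture}[Strong SHGH Conjecture, {\cite[Conjecture 3.6]{FHHSS}}]\label{conj}
Let $d\ge1$, $t\ge1$ and $m_1,\dots,m_r\ge0$ be integers, and let $\LL=\LL_d(m_1,\dots,m_r)$. If
$$
\vdim(\LL)\le\max\left\{\binom{t+1}{2}-2,\ 0\right\},
$$
then every curve of $\LL$ having a point of multiplicity $t$ is non-reduced.
\end{conjecture}

This conjecture is the hypothesis under which Seshadri constants at arbitrary points of $X_r$ are studied in \cite{FHHSS} and, very recently, in \cite{Jac}.

For a curve $C\in\LL$ and a point $q\in C$ of multiplicity $t$, we define the \emph{excess}
$$
\ex(C,q)=\binom{t+1}{2}-\vdim(\LL).
$$
For $t\ge2$, Conjecture \ref{conj} says that $\ex(C,q)\le1$ whenever $C$ is reduced.

In this paper we show that the conjecture is false for every $r\ge10$. More precisely, Theorem \ref{thm counter} gives reduced curves on $X_r$ of arbitrarily large degree and of excess $r-8$. Hence the statement cannot be repaired by replacing $2$ with another constant. The first example on $X_{10}$ is a curve of $\LL_{13}(5^2,4^6,1^2)$ with a quintuple point. On $X_{11}$ there is an even simpler one, made of three cubics, and there are infinitely many with only two components (Proposition \ref{prop more}).

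The reason for the failure is the following. A single condition on $q$ can force the blow-up of $\PP^2$ at $p_1,\dots,p_8,q$ to carry an elliptic fibration. Each of the remaining points then lies on a fibre, so that one condition produces many unexpected curves at the same time.

Next we ask whether this is the only obstruction. Theorem \ref{thm class} gives a positive answer when $m_9,\dots,m_r\le2$ and $q\notin E_9\cup\dots\cup E_r$, with no restriction on $d$, $t$ and $m_1,\dots,m_8$. In this range the bound $r-8$ for the excess is sharp for $r\ge10$, and integral curves satisfy the conjectured inequality. It also follows that Conjecture \ref{conj} is true for $r\le8$. We do not decide the case $r=9$, nor the restriction of the conjecture to integral curves in general. Our examples do not contradict the SHGH Conjecture itself.

The tools we use are classical. The fibrations in question go back to Halphen \cite{Hal} (see \cite{CD} for a modern treatment), and the study of linear systems through their restriction to an anticanonical curve was developed by Harbourne \cite{Har}.

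The paper has the following structure. In Section \ref{prelim} we collect what we need on families of curves and on Halphen pencils. In Section \ref{sec counter} we construct the counterexamples. In Section \ref{sec class} we prove the classification theorem.

\section{Preliminaries}\label{prelim}

\subsection{Very general points}
By \emph{very general} we mean that the affine coordinates of $p_1,\dots,p_r$ are algebraically independent over $\QQ$. This excludes only countably many hypersurfaces in $(\PP^2)^r$.

For $r\ge8$ we set $S=X_8$ and we regard $p_9,\dots,p_r$ as points of $S$. Let $\Bbbk_0\subset\CC$ be the algebraic closure of $\QQ(p_1,\dots,p_8)$. Then $S$ is defined over $\Bbbk_0$, and any $u$ of the points $p_9,\dots,p_r$ generate an extension of $\Bbbk_0$ of transcendence degree $2u$.

For $q\in S$, we denote by $\Bbbk_q\subset\CC$ the algebraic closure of $\Bbbk_0(q)$ and by $\tau(q)\in\{0,1,2\}$ its transcendence degree over $\Bbbk_0$. The blow-up $\sigma\colon Y_q\to S$ at $q$ is defined over $\Bbbk_q$. We call $E$ its exceptional curve and $K$ its canonical class.

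\subsection{Curves of given geometric genus}
For an integral curve $\Gamma$ of geometric genus $g(\Gamma)$ on a smooth rational surface $Y$, we set
$$
e(\Gamma)=g(\Gamma)-1-K_Y\cdot\Gamma.
$$
For a reduced curve $D$, let $\Delta(D)$ be the sum of the delta invariants of its singular points. It is at least the number of these points, and it satisfies
$$
\Delta(D'+D'')=\Delta(D')+\Delta(D'')+D'\cdot D''.
$$
Riemann--Roch and adjunction give $\chi(\OO_Y(D))=p_a(D)-K_Y\cdot D$, that is
\begin{equation}\label{eq chi}
\chi(\OO_Y(D))=1+\Delta(D)+\sum_{\Gamma\subseteq D}e(\Gamma),
\end{equation}
where the sum runs over the irreducible components of $D$.

An integral curve $\Gamma\subset Y_q$ is a point of the projective space $|\Gamma|$, which is defined over $\Bbbk_q$. We denote by $\tr(\Gamma)$ the transcendence degree of this point over $\Bbbk_q$. For instance $\tr(\Gamma)=0$ if $\Gamma^2<0$. We need the usual bound for equigeneric families, in the following form.

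\begin{lemma}\label{lem equigeneric}
If $K\cdot\Gamma<0$, then $\tr(\Gamma)\le e(\Gamma)$.
\end{lemma}

\begin{proof}
The $\Bbbk_q$-closure of the point $\Gamma$ is a variety $V\subseteq|\Gamma|$ of dimension $\tr(\Gamma)$, whose general member is integral of geometric genus $g=g(\Gamma)$. By a lemma of Arbarello and Cornalba (\cite{AC}, see also \cite[Section 3.B]{HM}), the tangent space to $V$ at a general member injects into $H^0(N)$, where $N$ is the quotient of the normal sheaf of the normalization map by its torsion. The line bundle $N$ is contained in a line bundle of degree $2g-2-K\cdot\Gamma\ge2g-1$, and the latter has exactly $e(\Gamma)$ independent sections.
\end{proof}

\subsection{Halphen points}
The surface $S$ is a del Pezzo surface of degree one. The pencil $|-K_S|$ has a single base point $o$, and its members are smooth at $o$. All of them are integral curves of arithmetic genus one, mapped isomorphically to plane cubics which are smooth at $p_1,\dots,p_8$. Only finitely many are singular.

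We say that $q\in S$ is \emph{regular} if no member of $|-K_S|$ is singular at $q$. The non-regular points are finitely many and are defined over $\Bbbk_0$.

For a regular point $q$, let $F\subset Y_q$ be the strict transform of the member of $|-K_S|$ through $q$. If $q=o$, we choose any member defined over $\Bbbk_0$. Then $F$ is integral, and
$$
F\in|-K|,\qquad F^2=0,\qquad F\cdot E=1,\qquad \OO_F(F)\cong\OO_F(o-q).
$$
We call $q$ a \emph{Halphen point of index $n$} if it is regular and $\OO_F(F)$ has finite order $n$. The only Halphen point of index one is $o$. The next lemma is well known, see \cite{CD,Har}; we recall the short proof.

\begin{lemma}\label{lem halphen}
Let $q\in S$ be a regular point.
\begin{enumerate}
\item If $q$ is a Halphen point of index $n$, then $|nF|$ is a base point free pencil with connected fibres, whose general member is a smooth curve of genus one. An integral curve $\Gamma$ lies in a fibre if and only if $F\cdot\Gamma=0$.
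\item If $q$ is not a Halphen point, then the integral curves $\Gamma\ne F$ with $F\cdot\Gamma=0$ are $(-2)$-curves, and their classes are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the exact sequences
$$
0\to\OO_{Y_q}((j-1)F)\to\OO_{Y_q}(jF)\to\OO_F(jF)\to0.
$$
For $0<j<n$ the last sheaf has no cohomology, so $h^0(jF)=1$ and $h^1(jF)=0$ for $0\le j<n$. Therefore $h^0(nF)=2$, and some member of $|nF|$ is disjoint from $F$. The Stein factorization of the resulting morphism has base $\PP^1$, and $h^0(nF)=2$ forces its finite part to have degree one. The rest follows from generic smoothness and adjunction.

(2) By the Hodge index theorem, the intersection form on $F^\perp$ is negative semidefinite with radical $\ZZ F$. Let $N\neq0$ be a divisor supported on the curves in question, and assume $N^2=0$. Write $N=N_+-N_-$, with $N_\pm$ effective and without common components. The three terms in $N_+^2+N_-^2-2N_+\cdot N_-=0$ are non-positive, so they vanish. Hence one of $N_\pm$ belongs to $|jF|$ for some $j>0$. It is disjoint from $F$, so $\OO_F(jF)$ is trivial, against the hypothesis. Thus $N^2<0$ for all such $N$. This gives the linear independence, and adjunction shows that each $\Gamma$ is a $(-2)$-curve.
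\end{proof}

\subsection{Restriction to the anticanonical curve}
For a regular point $q$, let $\Lambda_q$ be the kernel of the restriction map $\Pic(Y_q)\to\Pic(F)$. It contains the class of every $(-2)$-curve, and it contains $nF$ if $q$ is a Halphen point of index $n$.

\begin{lemma}\label{lem periods}
For every regular point $q\in S$ we have $\tau(q)+\rk\Lambda_q\le2$.
\end{lemma}

\begin{proof}
Let $\rho=\rk\Lambda_q$ and choose independent classes
$$
d_sH-\sum_{i=1}^8a_{si}E_i-a_{s9}E\in\Lambda_q,\qquad s=1,\dots,\rho.
$$
They have degree zero on $F$, so $3d_s=\sum_{i=1}^9a_{si}$. Hence the matrix $(a_{si})$ has rank $\rho$.

Let $Z$ be the set of tuples $(B,x_1,\dots,x_9)$, where $B$ is an integral plane cubic, the $x_i$ are smooth points of $B$, not necessarily distinct, and $\OO_B(d_s)\cong\OO_B(\sum_ia_{si}x_i)$ for all $s$. This is a locally closed set defined over $\QQ$. The smooth locus of $B$ is a torsor under the one-dimensional divisible group $G=\Pic^0(B)$. The homomorphism $G^9\to G^\rho$ defined by $(a_{si})$ is surjective, so its fibres have dimension $9-\rho$. Therefore $\dim Z\le18-\rho$.

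The tuple $(F,p_1,\dots,p_8,q)$ lies in $Z$, and its transcendence degree over $\QQ$ is at least $16+\tau(q)$. The inequality follows.
\end{proof}

\begin{corollary}\label{cor fibres}
Let $q$ be a Halphen point. Then $\tau(q)\le1$, and the fibration on $Y_q$ has at most one reducible fibre. If there is one, then $\tau(q)=0$ and its support consists of two $(-2)$-curves with intersection number $2$.
\end{corollary}

\begin{proof}
Since $nF\in\Lambda_q$, we have $\tau(q)\le1$. The components of a reducible fibre are $(-2)$-curves, with independent classes in $\Lambda_q$. By Lemma \ref{lem periods} there are two of them and $\tau(q)=0$. Their intersection matrix is degenerate, so their intersection number is $2$. A component of a second reducible fibre would give $\rk\Lambda_q\ge3$.
\end{proof}

\section{The linear systems $\LL_{3nk+1}((nk+1)^2,(nk)^6,1^k)$}\label{sec counter}

Throughout this section we set $k=r-8$. Our goal is the following result.

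\begin{theorem}\label{thm counter}
Let $r\ge10$. For every $n\ge2$, the linear system
$$
\LL=\LL_{3nk+1}((nk+1)^2,(nk)^6,1^k)
$$
on $X_r$ contains a reduced curve $C$ with a point $q$ of multiplicity $nk+1$, and
$$
\ex(C,q)=r-8.
$$
In particular Conjecture \ref{conj} is false for every $r\ge10$.
\end{theorem}

The curve will be the union of a line and of $k$ members of a Halphen pencil. The first step is to find the point $q$.

\subsection{Halphen points on a line}
Let $L\subset S$ be the strict transform of the line through $p_1$ and $p_2$. It is a $(-1)$-curve.

\begin{lemma}\label{lem line}
For every $n\ge2$, the curve $L$ contains a Halphen point of index $n$ defined over $\Bbbk_0$.
\end{lemma}

\begin{proof}
The fibration $Y_o\to\PP^1$ has integral fibres, of class $F=-K$. The exceptional curve over $o$ is a section, which we call $O$. We have $o\notin L$, since otherwise the strict transform of $L$ would be a $(-2)$-curve in a fibre. Hence $L$ is a section disjoint from $O$. Sections meet the fibres at smooth points, so every point of $L$ is regular.

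The smooth locus of the fibration is a group scheme over $\PP^1$ with zero section $O$. A point of $L$ is a Halphen point of index $n$ precisely when it has order $n$ in its fibre.

Let $L_n$ be the $n$-th multiple of the section $L$. As the fibres are integral,
$$
L_n\sim nL-(n-1)O+cF
$$
for some integer $c$. Every section has self-intersection $-1$, by adjunction. Thus $-1=-n^2-(n-1)^2+2c$, which gives $c=n^2-n$ and
$$
L_n\cdot O=n^2-1\qquad(n\ge1).
$$
In particular $L_n\neq O$.

Let $b\in\PP^1$ be such that $L(b)$ has finite order $j$. Then $L_n$ meets $O$ over $b$ if and only if $j$ divides $n$. In that case the local intersection number equals that of $L_j$ and $O$, because multiplication by $n/j$ is \'etale. Let $\nu_j$ be the sum of these local numbers over all $b$ with $L(b)$ of order $j$. Then $\sum_{j\mid n}\nu_j=n^2-1$ for all $n\ge1$, and M\"obius inversion gives
$$
\nu_n=n^2\prod_{\ell\mid n,\ \ell\text{ prime}}(1-\ell^{-2})>0\qquad(n\ge2).
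$$
So $L$ contains points of order $n$. They lie over the image of the finite set $L_n\cap O$, hence they are defined over $\Bbbk_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm counter}}

\begin{proof}
Let $q\in L$ be given by Lemma \ref{lem line}. The fibration of Lemma \ref{lem halphen} on $Y_q$ is defined over $\Bbbk_0$. Hence the points $p_9,\dots,p_r$ lie on pairwise distinct smooth fibres. They do not lie on $L$.

Let $G_9,\dots,G_r\subset S$ be the images of these fibres. Each $G_j$ is an integral member of $|-nK_S|$, and its multiplicity at $q$ is $nF\cdot E=n$. The curve
$$
L+G_9+\dots+G_r
$$
is reduced, has multiplicity $nk+1$ at $q$, and has multiplicity one at each of $p_9,\dots,p_r$. Its strict transform $C$ on $X_r$ belongs to $\LL$.

Setting $N=nk$ and $t=N+1$, we compute
\begin{align*}
\vdim(\LL)&=\binom{3N+3}{2}-2\binom{N+2}{2}-6\binom{N+1}{2}-k\\
&=\frac{N+1}{2}\big((9N+6)-(2N+4)-6N\big)-k=\binom{t+1}{2}-k.
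\end{align*}
Hence $\ex(C,q)=k=r-8\ge2$.
\end{proof}

\subsection{Further counterexamples}
With eleven or more points the line is not needed.

\begin{proposition}\label{prop more}
The following hold.
\begin{enumerate}
\item For $r\ge11$, the system $\LL_{3k}(k^8,1^k)$ contains a reduced curve with a point of multiplicity $k$ and excess $r-9$.
\item For every $n\ge2$, the system $\LL_{6n}((2n)^8,1^3)$ on $X_{11}$ contains a reduced curve with two irreducible components, with a point of multiplicity $2n$ and excess $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases the value of the excess follows from $\chi(\OO_S(-tK_S))=\binom{t+1}{2}+1$.

(1) Take $q=o$ and the union of the members of $|-K_S|$ through $p_9,\dots,p_r$.

(2) The Halphen points of index $n$ lying on smooth members of $|-K_S|$ form a locally closed curve defined over $\Bbbk_0$. Let $T$ be one of its irreducible components. Consider the pairs $(q,G)$, where $q\in T$ and $G\subset S$ is the image of a smooth fibre of $Y_q$. By Lemma \ref{lem halphen} they form a dense open subset of a $\PP^1$-bundle over $T$. The curve $G$ determines $q$, which is its only singular point. Thus we have an irreducible two-dimensional family of distinct integral curves, defined over $\Bbbk_0$.

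Infinitely many of these curves pass through a general point of $S$, and they cover a dense subset. Hence a curve of the family passes through two general points. So there is a pair $(q,G)$, algebraic over $\Bbbk_0(p_9,p_{10})$, with $p_9,p_{10}\in G$. Here $q\ne p_9,p_{10}$, because $q\in T$. The point $p_{11}$ lies on a different smooth fibre of $Y_q$, with image $G'$. The strict transform of $G+G'$ is the required curve.
\end{proof}

The first member of each of the three series is shown in Table \ref{table}.

\begin{table}[!ht]
\centering
\caption{The first counterexamples}\label{table}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$r$ & $\LL$ & $\vdim(\LL)$ & $t$ & $\binom{t+1}{2}$ & components\\
\hline
10 & $\LL_{13}(5^2,4^6,1^2)$ & 13 & 5 & 15 & a line and two sextics\\
11 & $\LL_{9}(3^8,1^3)$ & 4 & 3 & 6 & three cubics\\
11 & $\LL_{12}(4^8,1^3)$ & 8 & 4 & 10 & two sextics\\
\hline
\end{tabular}
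\end{table}

\begin{remark}
All the systems in this section have the expected dimension. Indeed they are obtained by imposing general simple points on a class $A=-NK_S$ or $A=-NK_S+L$, with $N\ge1$, and $h^1(A)=0$ by Kodaira vanishing. What is unexpectedly large is the locus of members of $|A|$ with a point of multiplicity $t$.
\end{remark}

\section{Linear systems with at most eight multiplicities larger than two}\label{sec class}

Let $r\ge8$, $d\ge1$ and $0\le m_j\le2$ for all $j\ge9$. Let $C\in\LL=\LL_d(m_1,\dots,m_r)$ be a reduced curve. Let $q\in C$ be a point of multiplicity $t$ which does not lie on $E_9\cup\dots\cup E_r$, so that we can regard it as a point of $S$.

We denote by $D\subset Y_q$ the strict transform of the push-forward of $C$ to $S$. We say that $(C,q)$ is \emph{of Halphen type} if $q$ is a Halphen point and $D$ is contained in fibres of the fibration on $Y_q$. Finally, for $i=1,2$, let $k_i$ be the number of indices $j\ge9$ with $m_j=i$.

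\begin{theorem}\label{thm class}
With the above notation, the following hold.
\begin{enumerate}
\item If $(C,q)$ is not of Halphen type, then $\ex(C,q)\le1$.
\item If $(C,q)$ is of Halphen type, then $k_2=0$ and $\ex(C,q)=k_1+a-1$, where $a\in\{0,1\}$ is the number of connected components of $D$ which are $(-2)$-curves.
\item If $C$ is integral, then $\ex(C,q)\le1$.
\end{enumerate}
\end{theorem}

Thus the pairs of excess at least $2$ are exactly those of Halphen type with $k_1+a\ge3$. Moreover $\ex(C,q)\le\max\{1,r-8\}$, and for $r\ge10$ equality is attained in Theorem \ref{thm counter}. We also obtain the following consequence.

\begin{corollary}\label{cor eight}
Conjecture \ref{conj} is true for $r\le8$.
\end{corollary}

\begin{proof}
Let $C$ be a reduced curve on $X_r$. After blowing up further very general points away from $C$, we may assume $r=8$. Since $-K_S$ is ample, every component $\Gamma$ of $C$ has $e(\Gamma)\ge0$. So \eqref{eq chi} gives $\vdim(\LL)\ge1$, which is the case $t=1$. For $t\ge2$ we apply Theorem \ref{thm class} with $k_1=k_2=0$.
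\end{proof}

\subsection{A count of parameters}
For an integral curve $\Gamma\subset Y_q$ we set
$$
s(\Gamma)=\tr(\Gamma)-e(\Gamma).
$$
By Lemma \ref{lem equigeneric}, $s(\Gamma)\le0$ if $K\cdot\Gamma<0$. For a $(-2)$-curve we have $s(\Gamma)=1$.

The curve $D$ is reduced. For $j\ge9$, it passes through $p_j$ if $m_j=1$ and it is singular at $p_j$ if $m_j=2$. In particular $\Delta(D)\ge k_2$. Since a simple point lowers the virtual dimension by $1$ and a double point by $3$, we have
\begin{equation}\label{eq excess}
\ex(C,q)=k_1+3k_2-\chi(\OO_{Y_q}(D)).
\end{equation}

\begin{lemma}\label{lem count}
We have
\begin{equation}\label{eq points}
k_1+2k_2\le\tau(q)+\sum_{\Gamma\subseteq D}\tr(\Gamma),
\end{equation}
and consequently
\begin{equation}\label{eq count}
\ex(C,q)\le\tau(q)-1+\sum_{\Gamma\subseteq D}s(\Gamma)-\big(\Delta(D)-k_2\big).
\end{equation}
\end{lemma}

\begin{proof}
The components of $D$ are defined over an algebraically closed field $\Bbbk\supseteq\Bbbk_q$ of transcendence degree at most $\tau(q)+\sum\tr(\Gamma)$ over $\Bbbk_0$. The singular points of $D$ are defined over $\Bbbk$, and any point of $D$ has transcendence degree at most one over $\Bbbk$. On the other hand, the points $p_j$ with $j\ge9$ and $m_j>0$ generate an extension of $\Bbbk_0$ of transcendence degree $2k_1+2k_2$. Therefore
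$$
2k_1+2k_2\le\tau(q)+\sum\tr(\Gamma)+k_1,
$$
which is \eqref{eq points}. Combining it with \eqref{eq excess} and \eqref{eq chi}, we get \eqref{eq count}.
\end{proof}

\subsection{Proof of Theorem \ref{thm class}}
We will use the following observation. If $q$ is a Halphen point, the singular points of the supports of the fibres of $Y_q$ are defined over $\Bbbk_q$. Since $\tau(q)\le1$, none of them is among $p_9,\dots,p_r$.

\begin{proof}[Proof of (1)]
We distinguish three cases.

\smallskip
\emph{Case 1: $q$ is not regular.} Then $\tau(q)=0$. Let $B\subset Y_q$ be the strict transform of the member of $|-K_S|$ which is singular at $q$. It is a smooth rational curve with $-K\sim B+E$, $K\cdot B=1$ and $B^2=-3$. Hence $s(B)=2$.

Any component $\Gamma\ne B$ of $D$ meets $B\cup E$, because $-K_S$ is ample. Thus $K\cdot\Gamma<0$ and $s(\Gamma)\le0$. Now \eqref{eq count} gives $\ex(C,q)\le0-1+2=1$.

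\smallskip
\emph{Case 2: $q$ is regular and is not a Halphen point.} By Lemma \ref{lem halphen}, a component of $D$ with $K\cdot\Gamma\ge0$ is either $F$ or a $(-2)$-curve. The $(-2)$-curves have independent classes in $\Lambda_q$, so by Lemma \ref{lem periods} there are at most $2-\tau(q)$ of them.

The curve $F$ is defined over $\Bbbk_q$. If it is smooth, then $s(F)=0$. If it is singular, then $s(F)=1$. In that case its singular point is defined over $\Bbbk_0$, so it is none of $p_9,\dots,p_r$, and $F\subseteq D$ implies $\Delta(D)-k_2\ge1$. In all cases \eqref{eq count} gives
$$
\ex(C,q)\le\tau(q)-1+(2-\tau(q))=1.
$$

\smallskip
\emph{Case 3: $q$ is a Halphen point of index $n$ and $D$ is not contained in fibres.} Write $D=D_h+D_v$, where $D_v$ collects the components lying in fibres. Then $D_h\neq0$, and every component $\Gamma$ of $D_h$ has $F\cdot\Gamma>0$ and $s(\Gamma)\le0$.

For a connected component $N$ of $D_v$, let $u(N)$ be the number of points among $p_9,\dots,p_r$ lying on $N\cap D_h$. Clearly $u(N)\le N\cdot D_h$. By the observation above, if $D$ is singular at $p_j$ with $j\ge9$, then either $D_h$ is singular at $p_j$ or $p_j\in D_v\cap D_h$. Hence $k_2\le\Delta(D_h)+\sum_Nu(N)$, and
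$$
\Delta(D)-k_2\ge\sum_N\big(\Delta(N)+N\cdot D_h-u(N)\big).
$$
Since $\tau(q)\le1$, inequality \eqref{eq count} yields $\ex(C,q)\le\sum_Nc(N)$, where
$$
c(N)=\sum_{\Gamma\subseteq N}s(\Gamma)-\Delta(N)-\big(N\cdot D_h-u(N)\big).
$$
By Corollary \ref{cor fibres}, there are four possibilities for $N$.
\begin{itemize}
\item $N$ is a singular integral curve of arithmetic genus one. Then $s(N)=\Delta(N)=1$, so $c(N)\le0$.
\item $N$ is the union of two $(-2)$-curves. Then $\Delta(N)=2$, so $c(N)\le0$.
\item $N$ is a single $(-2)$-curve. Then $c(N)\le1$. This happens for at most one $N$, and only if $\tau(q)=0$.
\item $N$ is a smooth curve of genus one. Then $s(N)=\tr(N)\le1$, so $c(N)\le1$.
\end{itemize}

Suppose that $N$ is of the last kind and that $c(N)=1$. Then $\tr(N)=1$, so $N\neq F$ and $N\sim nF$. Moreover
$$
u(N)=N\cdot D_h=n\,(F\cdot D_h).
$$
Counting transcendence degrees as in Lemma \ref{lem count}, we find $u(N)\le\tau(q)+1$.

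If $\tau(q)=0$, this forces $n=1$ and $F\cdot D_h=u(N)=1$. Then $D_h$ is a section of $Y_o\to\PP^1$, hence a $(-1)$-curve. It is defined over $\Bbbk_0$ and contains none of $p_9,\dots,p_r$, which contradicts $u(N)=1$.

Therefore $\tau(q)=1$. It follows that $q\neq o$, so $n\ge2$ and $u(N)=2$. Two such fibres would contain four of the points $p_9,\dots,p_r$, while the same count allows at most $\tau(q)+2=3$.

In conclusion, whether $\tau(q)$ is $0$ or $1$, at most one connected component $N$ has $c(N)=1$, and all the others have $c(N)\le0$. Hence $\ex(C,q)\le1$.
\end{proof}

\begin{proof}[Proof of (2)]
As $D$ is contained in fibres, the observation above gives $k_2=0$. By Corollary \ref{cor fibres}, every connected component of $D$ has self-intersection zero, except for $a\le1$ components which are $(-2)$-curves. Since $K\cdot D=0$, we obtain
$$
\chi(\OO_{Y_q}(D))=1+\tfrac12D^2=1-a.
$$
The claim follows from \eqref{eq excess}.
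\end{proof}

\begin{proof}[Proof of (3)]
By (1) we may assume that $(C,q)$ is of Halphen type. The curve $D$ is integral. If $a=1$, then $\tau(q)=\tr(D)=0$, and \eqref{eq points} gives $k_1=0$. If $a=0$, then \eqref{eq points} gives $k_1\le\tau(q)+\tr(D)\le2$. In both cases $\ex(C,q)\le1$ by (2).
\end{proof}

\subsection{Future directions}
Theorem \ref{thm counter} and Corollary \ref{cor eight} decide Conjecture \ref{conj} for every $r\ne9$. By Theorem \ref{thm class}, a reduced curve of excess at least $2$ on $X_9$, with $q$ off the exceptional curves, must have all nine assigned multiplicities at least $3$.

For arbitrary $r$ it is natural to restrict the conjecture to integral curves. Seshadri constants can be computed on such curves, and arguments which apply the conjecture only to them are not affected by our examples. Part (3) of Theorem \ref{thm class} supports this weaker statement, and Proposition \ref{prop more} shows that it cannot be extended even to curves with two components.

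\end{document}
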